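# Kawamata's matrix order without mirror symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lekili and Tevelev used homological mirror symmetry to compute the matrix order attached to the ℚ-Gorenstein smoothing of a Wahl singularity. We give a short algebraic proof of their theorem, based on factoring one geometric series. It also gives a closed description of the order in terms of words in two matrices.

## 1. Introduction

### Setting

Let $k$ be algebraically closed of characteristic $0$, let $B=k[[t]]$, and fix coprime integers $0<q<n$. Let $W$ be a normal projective surface with $H^1(\mathcal O_W)=H^2(\mathcal O_W)=0$. Suppose its only singular point $P$ has type $\frac1{n^2}(1,nq-1)$, with orbifold coordinates $u,v$. Let $M=\mathcal O_W(-D)$, where $D$ is a Weil divisor given at $P$ by $u=0$. The surfaces used in [LT] are of this kind.

Let $\mathcal W\to\operatorname{Spec}B$ be a flat projective deformation of $W$ inducing the versal ℚ-Gorenstein smoothing of $P$. Thus
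$$O:=\widehat{\mathcal O}_{\mathcal W,P}=k[[x,y,z]]^{\mu_n},\qquad xy=z^n+t,$$
where $\mu_n$ acts with weights $(1,-1,q)$. The total space has the terminal singularity $\frac1n(1,-1,q)$, and on $W$ we have $x=u^n$, $y=v^n$, $z=uv$.

The *Kawamata bundle* $F$ is obtained from $F^0=M$ by taking non-split extensions $0\to M\to F^i\to F^{i-1}\to0$ until $\operatorname{Ext}^1(F,M)=0$. It exists and is locally free of rank $n^2$ ([KKS, Prop. 6.7]; see also [K2, §3.2]). It extends to a vector bundle $\mathcal F$ on $\mathcal W$ [K2, §2]. *Kawamata's order* is
$$\mathcal R=\operatorname{End}(\mathcal F).$$
These facts, which set up the definition of $\mathcal R$, are all that we take from the literature on this subject.

### Previous results

The algebra $\mathcal R/t\mathcal R$ is the Kalck–Karmazyn algebra [KK, KKS]. Kawamata [K2] proved, using Hacking's exceptional bundles [H], that the general fibre of $\mathcal R$ is a matrix algebra. Tevelev and Urzúa [TU] treated general smoothings of all cyclic quotient surface singularities.

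Lekili and Tevelev [LT] computed $\mathcal R$ itself, and theirs is the only proof I know. It restricts $\mathcal F$ to a family of genus one curves and applies homological mirror symmetry. It then finds the mirror Lagrangian, its $A_\infty$-algebra and a bounding cochain, and counts polygons to obtain an action on morphisms to the mirror of Hacking's bundle.

### Statement

Write $[m]\in\{0,\dots,n-1\}$ for the residue of $m$ modulo $n$. Give row $i$ of an $n\times n$ matrix the *height* $c_i=[iq]$. Put
$$\theta=E_{12}+\dots+E_{n-1,n}-tE_{n1},\qquad\text{so that }\theta^n=-t.$$
Write $\theta=\alpha+\beta$, where $\alpha$ consists of the rows of height $<n-q$ and $\beta$ of the other rows.

Read a word $\omega$ in $\alpha,\beta$ from left to right as a path in $\mathbb Z$ starting at $0$. The letter $\alpha$ is a step $+q$, and $\beta$ is a step $q-n$. Let $h(\omega)$ be the endpoint of the path and $-\delta(\omega)\le0$ its minimum. We also write $\omega$ for the matrix product. Define
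$$S=\sum_\omega k[t]\cdot t^{\delta(\omega)}\omega\ \subset\ \operatorname{Mat}_n(k[t]).$$
This is a subalgebra, because $\delta(\omega\omega')\le\delta(\omega)+\delta(\omega')$.

**Theorem.**

**(A)** *There is an isomorphism of $B$-algebras $\mathcal R\cong S\otimes_{k[t]}B$.*

**(B)** *The algebra $S$ has a $k[t]$-basis $w_0,\dots,w_{n^2-1}$ such that $A=\sum a_dw_d$ has the following entries. Put $H_m=nc_m+m$.*

- *If $i<j$, then*
$$A_{ij}=\sum_r t^ra_{j-i+rn}+\sum_r t^{r-1}a_{j-i+rn-n}.$$
*The first sum is over $0\le r<c_i$ such that $H_i<rn+H_m$ for all $i<m\le j$. The second is over $c_i<r\le n$ such that $H_i>rn-n^2+H_m$ for all $1\le m<i$, and $H_i>(r-1)n-n^2+H_m$ for all $j\le m\le n$.*

- *If $i>j$, then*
$$A_{ij}=-\sum_r t^ra_{j-i+rn},$$
*summed over $c_i<r\le n$ such that $H_i>rn-n^2+H_m$ for all $j\le m<i$.*

- *On the diagonal, $A_{ii}=a_0-\sum_{c_i<r<n}t^ra_{rn}$.*

**(C)** *Suppose $\mathcal W$ and $\mathcal F$ are defined over $B_0$, which is either the local ring of a smooth curve with parameter $t$, or $k[t]$. Let $\mathcal R_0$ be the endomorphism algebra over $B_0$. If $B_0=k[t]$, suppose, as in [LT], that its fibres at $t\ne0$ are matrix algebras. Then $\mathcal R_0\cong S\otimes_{k[t]}B_0$.*

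Together these statements give the main theorem of [LT], with the same basis and signs.

*A misprint.* In the arXiv version of [LT], the first sum has the bound $r\le c_i$. This lists the term $t^{c_i}a_{j-i+nc_i}$ in both sums. It must be counted once, as it is in the examples of [LT]. Otherwise, for $(n,q)=(4,1)$, the product $w_4w_1=t^2E_{41}$ would not lie in the span of the $w_d$.

### What is new

The description of the order by words and the proof are new. The proof uses no symplectic geometry, $A_\infty$-structures, resolution of $W$, genus one curves or Hacking bundles. It does not use the Kalck–Karmazyn presentation. It also reproves that the generic fibre of $\mathcal R$ is a matrix algebra.

The idea is to write down a deformation of $M$ over $S$ by a single transition function on the punctured neighbourhood of $P$. Section 3 gives a criterion for the base of such a deformation to be $\mathcal R$, in the spirit of Kawamata's noncommutative deformation theory [K1]. Section 4 checks the criterion using two classical ideas. One is the factorization of $xy=z^n-\theta^n$, as in Knörrer periodicity [Kn]. The other is cutting a path at its lowest point, as in the Wiener–Hopf factorization for random walks [F, Ch. XII].

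## 2. The algebra $S$: proof of (B)

Grade matrices by $\deg t=n$ and $\deg E_{ij}=j-i$. Then $\alpha$ and $\beta$ have degree $1$. Let $T$ be the $k$-algebra they generate. It contains $t=-\theta^n$. So $S\subset T$ are nonnegatively graded $k[t]$-algebras with $S_0=T_0=k$.

### Blocks

From each height in $I=\{0,\dots,n-1\}$, exactly one of the two steps stays in $I$. The resulting *walk* from $c$ is $[c+lq]$, $l=0,1,\dots$. It visits every height once in any $n$ consecutive times.

The matrix of a word $\omega$ of length $e$ is obtained from $\theta^e$ by keeping the rows of those heights $c$ for which the path of $\omega$, started at $c$, stays in $I$. If $\omega\neq0$, these heights form an interval with least element $\delta(\omega)$. We call it an *$e$-block*. The $e$-blocks partition $I$. For $e\ge n$ they are single points, since the walk then visits both $0$ and $n-1$.

### Graded pieces

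Fix $0\le e<n$ and let $d=pn+e$ with $p\ge0$. Identify the degree $d$ matrix $t^p\operatorname{diag}(f(c_i))\,\theta^e$ with the function $f:I\to k$.

The space $S_d$ is spanned by the $t^{p-l}\omega$ with $\omega$ of length $e+ln$ and $\delta(\omega)\le p-l$. For $l=0$ these give the indicators of the $e$-blocks meeting $[0,p]$. For $l\ge1$ they give, up to sign, the indicators of the points $c\le p-l$. So for $p<n$, the space $S_d$ is identified with
$$\Phi_p=\{f:\ \text{on }[p,n-1],\ f\text{ is a multiple of the indicator of the $e$-block of }p\}.$$
This has dimension $p+1$. For $p\ge n-1$ we get all functions.

Multiplication by $t$ is the inclusion $\Phi_{p-1}\subset\Phi_p$, where $\Phi_{-1}=0$. Hence **$S$ is free of rank $n^2$**, and any choice of one element of $\Phi_p\setminus\Phi_{p-1}$ for each $0\le p,e<n$ is a basis.

### The Lekili–Tevelev basis

Define $w_d$ by the formulas in (B). It is homogeneous of degree $d=pn+e$. Let $f$ be the corresponding function. We must show that $f\in\Phi_p\setminus\Phi_{p-1}$.

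If $e=0$, there is one block. We have $f=1$ for $p=0$, and $f$ is minus the indicator of $[0,p-1]$ for $p>0$. The claim follows.

Let $e>0$. For distinct $i,m\in\{1,\dots,n\}$ and integers $X,Y$, the inequality $nX+i>nY+m$ means $X\ge Y$ if $m<i$, and $X>Y$ if $m>i$. Substituting $c=c_i$ and $m\equiv i+l \pmod n$, the formulas say that $f(c)=1$ in the following two cases, and $f(c)=0$ otherwise:

- (a) $c>p$, and $[c+lq]\ge c-p$ for $0\le l\le e$;
- (b) $c\le p$, and $[c+lq]\le n-1-(p-c)$ for $e\le l<n$.

Case (a) is the first sum for $i<j$, with $r=p$. It cannot occur when $i+e>n$, since the walk then meets height $0$. Case (b) is the second sum for $i<j$ together with the sum for $i>j$, both with $r=p+1$.

Condition (a) says that $c>p$ lies in the block of $p$, and (b) holds for $c=p$. So $f\in\Phi_p$ and $f(p)=1$. This settles $p=0$.

Suppose $p>0$ and $f\in\Phi_{p-1}$. Then $p-1$ and $p$ lie in one block, and $f(p-1)=1$. The first fact says that the walk from $p-1$ avoids height $n-1$ at times $0,\dots,e$. By (b), the second says the same at times $e,\dots,n-1$. But the walk visits every height, a contradiction. This proves (B). ∎

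## 3. A criterion for recognizing $\mathcal R$

We first record some formal consequences of the definition of $F$. Since the extensions are non-split and $\operatorname{End}M=k$, the space $\operatorname{Hom}(F,M)$ is spanned by the projection $\phi_0$. Since $\operatorname{Ext}^1(F,M)=0$, induction shows that every iterated extension $K$ of $m$ copies of $M$ has three properties:

- $\operatorname{Ext}^1(F,K)=0$;
- $\dim\operatorname{Hom}(F,K)=m$;
- $K$ is the sum of the images of the maps $F\to K$.

Take $K=F$. Nakayama's lemma gives $H^1(\mathcal End\,\mathcal F)=0$. Hence $\mathcal R/t\mathcal R=\operatorname{End}F$, and $\mathcal R$ is free of rank $n^2$ over $B$.

### Cocycles

Let $V=\operatorname{Spec}(O/tO)\setminus\{P\}$. It is covered by the affine charts $x^n\ne0$ and $y^n\neq0$. On them $M$ is generated by $1$ and by $\zeta=y^qz$, respectively. The Čech complex shows that $H^1(V,\mathcal O_V)$ has as a basis the invariant monomials $u^{-a}v^{-b}$ with $a,b>0$.

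Let $(C,\mathfrak m)$ be a local $B$-algebra, not necessarily commutative, of finite dimension over $k$ and with residue field $k$. Put
$$C_x=C\otimes_BO[x^{-n}],\qquad C_y=C\otimes_BO[y^{-n}],\qquad C_{xy}=C\otimes_BO[(xy)^{-1}].$$
Since $t$ is nilpotent in $C$, the element $z^n=xy-t$ is a unit of $C_{xy}$. So every invariant Laurent monomial in $x,y,z$ makes sense there.

A *cocycle* over $C$ is an element $g\in1+\mathfrak mC_{xy}$. It glues a locally free left $C\otimes_B\mathcal O$-module $G(g)$ of rank one on $V$, deforming $M|_V$. The global sections of $G(g)$ are the kernel of
$$\partial:C_x\oplus C_y\to C_{xy},\qquad (f,f')\mapsto fg-\zeta f'.$$
For $C=k$, the first coordinate identifies this kernel with the completed stalk $\widehat M_P$. Call $g$ *liftable* if every element of $\widehat M_P$ lifts to $\ker\partial$.

**Lemma 1.** *Let $C\subset C'$ be two such algebras. A cocycle over $C$ that is liftable over $C'$ is liftable over $C$.*

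*Proof.* Since $O$ is flat over $B$, the map $\partial$ is a map of free left $C$-modules. Since $\mathfrak m$ is nilpotent, Nakayama's lemma holds for all modules, and lifts of bases are bases in any rank. Gaussian elimination therefore writes $\partial=\partial_1\oplus\partial_0$, with $\partial_1$ an isomorphism and $\partial_0$ a matrix with entries in $\mathfrak m$.

Liftability says that $\ker\partial_0$ surjects onto the source of $\partial_0$ modulo $\mathfrak m$. By Nakayama's lemma, this means $\partial_0=0$. The same holds over $C'$, with the same matrix $\partial_0$. ∎

Write $S^{(N)}=S/S_{>N}$ and $\widehat S=\varprojlim S^{(N)}=S\otimes_{k[t]}B$. Let $k[\epsilon]$ denote the dual numbers.

**Proposition 2.** *Let $g$ be a compatible system of cocycles over the algebras $S^{(N)}$. Assume that:*

1. *$g$ is liftable over every $S^{(N)}$;*
2. *for every surjective algebra map $\pi:S/tS\to k[\epsilon]$, we have $\pi(g)=1+\epsilon\xi$ with $\xi\ne0$ in $H^1(V,\mathcal O_V)$.*

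*Then $\mathcal R\cong\widehat S$.*

*Proof.* **Step 1: extend to $W^\circ=W\setminus\{P\}$.** Since $H^2(\mathcal O_W)=0$, the local cohomology sequence shows that $H^2(W^\circ,\mathcal O)=0$ and that
$$H^1(W^\circ,\mathcal O)\to H^2_P(\mathcal O_W)=H^1(V,\mathcal O_V)$$
is onto. Put $\mathcal A_N=S^{(N)}\otimes_B\mathcal O_{\mathcal W}$. There are central extensions
$$1\to S_N\otimes_k\mathcal O_W\to\mathcal A_N^\times\to\mathcal A_{N-1}^\times\to1.$$
So the obstruction to lifting a locally free rank one $\mathcal A_{N-1}$-module lies in $S_N\otimes H^2(\mathcal O)$, and $S_N\otimes H^1(\mathcal O)$ acts transitively on the classes of lifts. Thus lifts exist on $W^\circ$, and their class on $V$ can be prescribed. Starting from $M|_{W^\circ}$, we obtain successive lifts $G_N^\circ$ on $W^\circ$ whose pullbacks to $V$ are isomorphic to $G(g)$.

**Step 2: extend across $P$.** Let $G_N$ be the direct image of $G_N^\circ$ under $W^\circ\subset W$, so that $G_0=M$. By (1) and faithfully flat base change to the completion, $G_N\to M$ is onto. We claim that the sequences
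$$0\to S_N\otimes_k M\to G_N\to G_{N-1}\to0$$
are exact. Only surjectivity at $P$ is in question. By induction the sequences for smaller $N$ are exact, so any lifts of generators of $M_P$ generate $(G_{N-1})_P$ over $\mathcal A_{N-1}$. Such lifts can be chosen to come from $G_N$, which proves the claim.

**Step 3: construct a homomorphism.** Since $\mathcal F$ is locally free, $\operatorname{Ext}^1_{\mathcal W}(\mathcal F,M)=\operatorname{Ext}^1_W(F,M)=0$. So $\phi_0$ lifts to compatible maps $\phi_N:\mathcal F\to G_N$. By induction and the five lemma, $\operatorname{Hom}(\mathcal F,G_N)$ is the free left $S^{(N)}$-module on $\phi_N$. The rule
$$\phi_N\circ a=\rho(a)\,\phi_N$$
therefore defines a homomorphism of $B$-algebras $\rho:\mathcal R\to\widehat S$. Both sides are free of rank $n^2$, so it suffices to show that $\rho$ is onto.

**Step 4: surjectivity.** Suppose $\rho$ is not onto. By Nakayama's lemma, its image in the finite-dimensional local algebra $S/tS$ is a proper subalgebra. The image is then still proper modulo the square of the radical. So there is a surjection $\pi:S/tS\to k[\epsilon]$ with $\pi\rho(\mathcal R)\subset k$.

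For large $N$, the sheaf $G=k[\epsilon]\otimes_SG_N^\circ$ is an extension of $M$ by $M$ on $W^\circ$. The map $\phi_N$ induces a lift $\phi:F|_{W^\circ}\to G$ of $\phi_0$. For every $a\in\operatorname{End}F$, the map $\phi\circ a$ is a scalar multiple of $\phi$. If $\phi_0\circ a=0$, composing with $G\to M$ shows that this scalar is zero.

The images of these endomorphisms $a$ sum to $\ker\phi_0$, because $\ker\phi_0$ is an iterated extension of copies of $M$. So $\phi$ factors through $M$ and splits the extension $G$. But the class of this extension on $V$ is $\pm\xi$, which is nonzero by (2). ∎

## 4. The cocycle: proof of (A)

Fix $N$, and compute over $C=T/T_{>N}$, which contains $S^{(N)}$. All sums below are then finite.

### A liftable cocycle over $T$

Put
$$\sigma=\frac{y^{-q}\alpha+y^{n-q}\beta}{z},\qquad\text{so that}\qquad \sigma^e=z^{-e}\sum_{|\omega|=e}y^{-h(\omega)}\omega .$$
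A nonzero word of length $e$ has $|h(\omega)|<n$ and $h(\omega)\equiv eq\pmod n$. In particular $\sigma^n=\theta^n/z^n=-t/z^n$, so
$$1-\sigma^n=xy/z^n.$$

We claim that $(1-\sigma)^{-1}$ is liftable. The module $\widehat M_P$ is generated by the invariant monomials $m$ divisible by $x$ or $z$. For each of them we need a lift $f\in C_x$ with $f(1-\sigma)^{-1}\in\zeta C_y$.

- If $x$ divides $m$, take $f=m$. Then
$$f(1-\sigma)^{-1}=\frac mx\cdot\frac{z^n}{y}\,(1+\sigma+\dots+\sigma^{n-1})\in\zeta C_y.$$

- Otherwise $m=y^bz^e$ with $e\ge1$, $b\ge0$ and $b\equiv eq \pmod n$. Take $f=m(1-\sigma^e)$. It lies in $C_x$, because $b\ge h(\omega)$ for every nonzero word of length $e$. Moreover
$$f(1-\sigma)^{-1}=y^bz^e(1+\sigma+\dots+\sigma^{e-1})\in\zeta C_y.$$

### Cutting at the lowest point

For $0\le e<n$, let $\lambda_e$ be the word of the walk of length $e$ that ends at height $0$. For $l\ge0$, let $\nu_l$ be the word of the walk of length $l$ that starts at height $0$.

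Start a nonzero word $\omega$ at height $\delta(\omega)$, and cut it at its first visit to $0$. This writes the word uniquely as $\omega=\lambda_e\nu_l$, and we have $\delta(\omega)=[-eq]$. There are two consequences. First,
$$S\text{ is generated over }k[t]\text{ by the }t^{[-eq]}\lambda_e\ (0<e<n)\text{ and the }\nu_l\ (l>0).\tag{$*$}$$
Second, the geometric series factors as $(1-\sigma)^{-1}=L(y)\,U$, where
$$L(y)=\sum_{e=0}^{n-1}\frac{y^{[-eq]}}{z^e}\,\lambda_e,\qquad U=\sum_{l\ge0}\frac{\nu_l}{y^{[lq]}z^l}.$$
Now replace $y$ by $t/x$ in the first factor:
$$g=L(t/x)\,U=\Bigl(\sum_{e=0}^{n-1}\frac{t^{[-eq]}\lambda_e}{x^{[-eq]}z^e}\Bigr)\Bigl(\sum_{l\ge0}\frac{\nu_l}{y^{[lq]}z^l}\Bigr).$$
This is a cocycle over $S^{(N)}$, compatible as $N$ varies. We check the two hypotheses of Proposition 2.

### Hypothesis (1)

A walk with word $\lambda_e$ has positive height before its endpoint, so it never takes the step out of row $n$. Hence $\lambda_e$ is supported on the $e$-th superdiagonal. It follows that $\lambda_{e_1}\cdots\lambda_{e_r}=0$ whenever $e_1+\dots+e_r\ge n$.

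Put $\gamma=L(y)L(t/x)^{-1}$. Since $y-t/x=z^n/x$, the element
$$\gamma-1=\bigl(L(y)-L(t/x)\bigr)\,L(t/x)^{-1}$$
is a sum of invariant terms of the form
$$\lambda_{e_1}\cdots\lambda_{e_r}\;z^{\,n-(e_1+\dots+e_r)}\cdot(\text{polynomial in }t,\ y,\ x^{-1}),\qquad r\ge1,\ e_i\ge1.$$
In every nonzero term the exponent of $z$ is positive. So $\gamma\in1+\mathfrak mC_x$.

We have $\gamma g=(1-\sigma)^{-1}$. Replacing each lift $f$ above by $f\gamma$ shows that $g$ is liftable over $C$. By Lemma 1, it is liftable over $S^{(N)}$.

### Hypothesis (2)

Let $\pi:S/tS\to k[\epsilon]$ be onto. Then
$$\pi(g)-1=\sum_{0<e<n}\frac{\pi(t^{[-eq]}\lambda_e)}{u^{\,e+n[-eq]}\,v^{\,e}}+\sum_{l>0}\frac{\pi(\nu_l)}{u^{\,l}\,v^{\,l+n[lq]}}.$$
The monomials here are distinct members of the basis of $H^1(V,\mathcal O_V)$. By $(*)$, some numerator is nonzero. Hence $\xi\ne0$.

Proposition 2 now gives $\mathcal R\cong\widehat S$, which is (A). ∎

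## 5. Algebraic base rings: proof of (C)

This is a standard approximation argument. By flat base change and (A), we have $\mathcal R_0\otimes_{B_0}B=\mathcal R\cong\widehat S$. By Section 2, the algebra $\widehat S$ contains $t^n\operatorname{Mat}_n(B)$ and $tE_{nn}$.

So the generic fibre of $\mathcal R_0$ is central simple, and it is split by Tsen's theorem. Thus $\mathcal R_0[1/t]$ is a generically split Azumaya algebra over the principal ideal domain $B_0[1/t]$, and we may identify it with $\operatorname{Mat}_n(B_0[1/t])$. By the Skolem–Noether theorem, $\mathcal R=Q\widehat SQ^{-1}$ for some $Q\in GL_n(k((t)))$.

We may multiply $Q$ on the left by elements of $GL_n(k[t^{\pm1}])$, which only changes the identification. We may also multiply it on the right by units of $\widehat S$. Using diagonal matrices on the left and $1+tBE_{nn}$ on the right, we arrange that $\det Q=1$.

Now $Q$ is a product of elementary matrices. Truncating their entries at a high order gives $Q_0\in SL_n(k[t^{\pm1}])$ with
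$$Q_0^{-1}Q\in1+t^n\operatorname{Mat}_n(B)\subset\widehat S^\times.$$
So we may take $Q=1$. Then
$$\mathcal R_0=\mathcal R_0[1/t]\cap\mathcal R=\operatorname{Mat}_n(B_0[1/t])\cap\widehat S=S\otimes_{k[t]}B_0.\qquad∎$$
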